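\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{question*}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal K}
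\newcommand{\cL}{\mathcal L}
\newcommand{\Lr}{\cL_{\mathrm{ring}}}
\newcommand{\alg}{\mathrm{alg}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A dichotomy for differentially large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We characterize the theories of large fields of characteristic zero, possibly with extra structure, over which differential largeness implies genericity. They are the algebraically bounded theories in which every infinite definable subset of the line has \'etale interior. Every other theory has a differentially large expansion that defines the integers. This holds for any finite number of commuting derivations. We construct a decidable, algebraically bounded pure field on the wild side of the dichotomy, which answers a question of Kaplan and Kesting negatively. We also show that all PAC fields of characteristic zero are on the tame side.
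\end{abstract}
\maketitle

\section{Introduction}
Throughout, fields have characteristic zero, $\cL$ is a language containing the ring language $\Lr$, and $T$ is a complete $\cL$-theory whose models expand large fields. We let $K$ range over models of $T$, and ``definable'' allows parameters. We fix $m\geq1$ and write $\Delta=(\delta_1,\ldots,\delta_m)$ for a tuple of commuting derivations. For a finite tuple $a$, the tuple of all its derivatives of order at most $r$ is denoted by $\nabla^ra$.

There are two established ways to say that a differential field has as many solutions to differential equations as its underlying field permits. The first is due to Le\'on S\'anchez and Tressl~\cite{LST24}, and goes back to Tressl's uniform companion~\cite{Tr05}. Its axioms do not depend on $T$.

\begin{definition}[Differential largeness]
The tuple $\Delta$ on $K$ is \textbf{differentially large} if $(K,\Delta)$ is existentially closed, as a differential field, in each differential field extension in which $K$ is existentially closed as a field.
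\end{definition}

The second takes all definable sets into account.

\begin{definition}[Genericity]\label{def:generic}
The tuple $\Delta$ on $K$ is \textbf{generic} if, for each $\cL(K)$-formula $\psi$ and each extension $(K^*,\Delta)\supseteq(K,\Delta)$ with $K^*\succcurlyeq_{\cL}K$, the condition $\psi(\nabla^rx)$ has a solution in $K$ whenever it has one in $K^*$.
\end{definition}

Put $\PP\coloneqq\dcl(\emptyset)$. The theory $T$ is \textbf{algebraically bounded} if $\acl(A)$ is algebraic over the field $\PP(A)$ for every subset $A$ of a model; see~\cite{vdD89,JY23}. For such $T$, Fornasiero and Terzo~\cite{FT25} showed that genericity is first-order and that it reduces the model theory of $(K,\Delta)$ to that of $K$. When $m=1$, it is then equivalent to the following scheme, which Definition~\ref{def:generic} implies for any $T$:
\begin{equation}\tag{G}\label{G}
\text{if $Z\subseteq K^{r+1}$ is definable with Zariski dense projection to $K^r$, then $\nabla^ra\in Z$ for some $a\in K$.}
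\end{equation}

Generic tuples are differentially large. The converse is what makes the transfer theorems for generic derivations available for differentially large fields. Kaplan and Kesting~\cite{KK25} gave an algebraically closed valued field for which it fails, and they asked about pure fields, taking~\eqref{G} as the definition of genericity.

\begin{question*}
Let $\cL=\Lr$ and $m=1$. Is every differentially large derivation generic?
\end{question*}

For model complete fields, a positive answer follows from~\cite{Tr05,LST24}. Kaplan and Kesting extended it to the \'ez-fields of Walsberg and Ye~\cite{WY23}, for one derivation, and left open the case of several. Their proof goes through an axiomatization of differential largeness in terms of the \'etale open topology of~\cite{JTWY24}; related axioms were found by Widawski~\cite{Wi24}. These results give sufficient conditions. We give a necessary and sufficient one, and we show that when it fails, differentially large expansions can code arithmetic.

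\begin{definition}
The theory $T$ is \textbf{\'etale-minimal} if it is algebraically bounded and, in every model $K$, every infinite definable subset of $K$ has nonempty interior in the \'etale open topology.
\end{definition}

\begin{theoremA}[Corollaries~\ref{cor:tame} and~\ref{cor:wild}]\label{thma}
For each $m\geq1$, the following are equivalent:
\begin{enumerate}
\item\label{A1} $T$ is \'etale-minimal.
\item\label{A2} Every differentially large tuple on a model of $T$ is generic.
\item\label{A3} If two differentially large expansions of models of $T$ share a differential subfield $K_0$ which is an $\cL$-elementary substructure of both, then they are elementarily equivalent over $K_0$.
\item\label{A4} No differentially large expansion of a model of $T$ defines $\Z$.
\end{enumerate}
If these conditions fail, then there is a single formula with parameters such that every subset of $\Q$ is defined by this formula in some differentially large expansion of a model of $T$.
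\end{theoremA}

For example, some differentially closed field with a valuation defines $\Z$, and so does some model of the real exponential field with a differentially large derivation. The theorem also reduces the Question to a problem about fields without derivations. We solve that problem too.

\begin{theoremA}[Theorem~\ref{thm:example}]\label{thmb}
There is a large field whose $\Lr$-theory is decidable and algebraically bounded, but not \'etale-minimal. Some model of this theory carries a differentially large derivation which defines $\Z$ and is not generic.
\end{theoremA}

So the answer is negative even among algebraically bounded fields, where both notions are first-order. In particular, a decidable, algebraically bounded large field need not be \'ez. In the positive direction, we remove the restriction $m=1$ from the theorem of Kaplan and Kesting, and we enlarge its supply of examples. Among PAC fields, the bounded ones and the Frobenius fields were shown to be \'ez in~\cite{WY23}.

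\begin{theoremA}[Corollary~\ref{cor:ez} and Proposition~\ref{prop:pac}]\label{thmc}
On an \'ez-field, differential largeness and genericity agree for every $m$. Every PAC field of characteristic zero is \'ez.
\end{theoremA}

For one generic derivation on an algebraically bounded structure, stability, NIP, simplicity, NSOP$_1$, NTP$_2$, and NATP are all known to transfer~\cite{FT25,FT25b,LSM25,KK25}. Theorem~\ref{thma} shows that each of these properties holds in all differentially large expansions exactly when $T$ has the property and is \'etale-minimal (Corollary~\ref{cor:transfer}).

The wild half of Theorem~\ref{thma} uses a family of equations modeled on Rosenlicht's equation $\delta y=y/(1+y)$, whose distinct nonconstant solutions are algebraically independent~\cite{Ro74}. We obtain the same independence across the whole family from Ax's theorem~\cite{Ax71}. This allows us to solve all the equations that differential largeness requires while keeping the new members of the family out of a given set with empty interior. The field in Theorem~\ref{thmb} combines the curve-excluding method of Johnson and Ye~\cite{JY25} with a generic predicate in the style of Chatzidakis and Pillay~\cite{CP98}.

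We do not know whether every large pure field with NTP$_2$ is \'etale-minimal, or whether every \'etale-minimal pure field is \'ez.

\section{\'Etale-minimal theories}
Let $\K$ be a monster model of $T$. For a $K$-variety $V$, an \textbf{E-set} in $V(K)$ is the image of $W(K)$ under an \'etale morphism $W\to V$. The E-sets form a basis of the \textbf{\'etale open topology}, for which all morphisms induce continuous maps. Topological terms refer to this topology unless we write ``Zariski''. We call a set \textbf{existential} if it is defined by an existential $\Lr$-formula with parameters. We write $\dim X$ for the dimension of the Zariski closure of $X$. A large pure field is \textbf{\'ez} if each definable set is a finite union of open subsets of Zariski closed sets.

\begin{fact}[{\cite{JTWY24} and \cite[Corollary A, Theorems B and F]{WY23}}]\label{fact:top}\
\begin{enumerate}
\item\label{F1} If $V$ is smooth and irreducible, then every nonempty open subset of $V(K)$ is Zariski dense.
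\item\label{F2} If $K$ is algebraically closed, then the topology is the Zariski topology. Otherwise $K$ is Hausdorff.
\item\label{F3} An existential subset of $K^n$ of dimension $n$ has nonempty interior.
\item\label{F4} If $V\to W$ is a dominant morphism of irreducible varieties, then $U(K)\to W(K)$ is open for some dense open subvariety $U\subseteq V$.
\item\label{F5} In an \'ez-field, each definable set is a finite union of open subsets of smooth irreducible subvarieties.
\end{enumerate}
\end{fact}

Suppose that $T$ is algebraically bounded. Then $\dim$ is definable in families, and if $X\subseteq\K^n$ is nonempty and definable over a small set $A$, then $\dim X=\max_{a\in X}\trdeg(a|\PP(A))$; see~\cite{vdD89,JY23}. We need two further results. The second is stated after naming the elements of $K_0$ and Morleyizing.

\begin{fact}[{\cite{Hr92}; see also~\cite{FKM26}}]\label{fact:hr}
In an algebraically bounded, strongly minimal expansion of an algebraically closed field, every definable set is constructible.
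\end{fact}

\begin{fact}[{\cite{FT25}; see also~\cite[Section 2]{FT25b}}]\label{fact:qe}
Let $T$ be algebraically bounded, let $(K_0,\Delta)$ expand a model of $T$, and let $\varphi(x)$ be a formula of $\cL(K_0)\cup\Delta$. Then there are $r$ and an $\cL(K_0)$-formula $\psi$ such that $\varphi(x)$ is equivalent to $\psi(\nabla^rx)$ in all generic extensions $(K,\Delta)\supseteq(K_0,\Delta)$ with $K\succcurlyeq_{\cL}K_0$.
\end{fact}

Call a definable set $X\subseteq K^2$ an \textbf{obstruction} if $X$ is Zariski dense in $K^2$ and each fiber $X_a\coloneqq\{b:(a,b)\in X\}$ has empty interior.

\begin{proposition}\label{prop:char}
The following are equivalent:
\begin{enumerate}
\item\label{M1} No model of $T$ has an obstruction.
\item\label{M2} $T$ is \'etale-minimal.
\item\label{M3} In every model, every nonempty definable set has an existential subset of the same dimension.
\end{enumerate}
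\end{proposition}
\begin{proof}
Assume~\eqref{M3}. By Fact~\ref{fact:top}\eqref{F3}, a Zariski dense definable subset of $K^2$ has interior, and then so does one of its fibers. This gives~\eqref{M1}.

Assume~\eqref{M1}. If $D\subseteq K$ were infinite and definable with empty interior, then $K\times D$ would be an obstruction. For algebraic boundedness, let $A=\acl(A)\subseteq\K$ be small, let $a\in\K\setminus A$, and let $b\in\acl(Aa)$. Choose an $A$-definable set $X\ni(a,b)$ with finite fibers. Finite sets have empty interior, so $X$ is not Zariski dense. Its vanishing ideal is invariant under automorphisms fixing $A$, and is therefore generated by polynomials over $A$. As $a$ is transcendental over $A$, it follows that $b$ is algebraic over $A(a)$. Now~\eqref{M2} follows by adjoining one element at a time to $\acl(\emptyset)$, which is algebraic over $\PP$.

Assume~\eqref{M2}. Since dimension is definable, it is enough to prove~\eqref{M3} in $\K$. If $\K$ is algebraically closed, then $T$ is strongly minimal by Fact~\ref{fact:top}\eqref{F2}, and Fact~\ref{fact:hr} applies. Suppose that $\K$ is not algebraically closed. Let $X\subseteq\K^n$ have dimension $d$, let $M$ be a small model over which $X$ is defined, and take $a\in X$ with $\trdeg(a|M)=d$. We use induction on $d$. The case $d=0$ is clear.

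Let $d=1$, and say that $a_1\notin M$. Let $V$ be the locus of $a$ over $M$, let $\pi$ be the first coordinate, and let $a,a^1,\ldots,a^l$ be the distinct points of $V(\K)$ above $a_1$. We separate $a$ from the other points using parameters independent of $a$. Since $M$ is Hausdorff, there is an existential set $O\subseteq\K$, defined over $M$, which is infinite and coinfinite. Choose $u_1,\ldots,u_l\in O$ and $w_1,\ldots,w_l\notin O$, all algebraically independent over $M(a)$. For each $j$, choose a coordinate $i(j)$ in which $a$ and $a^j$ differ, and let $g_j\colon\K\to\K$ be the affine map with
\[
g_j(a_{i(j)})=u_j,\qquad g_j(a^j_{i(j)})=w_j.
\]
Let $e$ be the tuple of the $2l$ coefficients of these maps. The $u_j$ and $w_j$ are algebraic over $M(a,e)$, so $e$ is algebraically independent over $M(a)$. Hence $a_1\notin\acl(Me)$. The set
\[
U\coloneqq\{v\in V(\K):g_j(v_{i(j)})\in O\text{ for all }j\}
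\]
is existential, and $U\cap\pi^{-1}(a_1)=\{a\}$. Thus the $Me$-definable set $\{s:\emptyset\neq U\cap\pi^{-1}(s)\subseteq X\}$ contains $a_1$ and is infinite. It contains a nonempty E-set $E$, and $U\cap\pi^{-1}(E)$ is an infinite existential subset of $X$.

Let $d>1$. Choose a projection $\pi$ onto $d-1$ coordinates such that $b\coloneqq\pi(a)$ is algebraically independent over $M$. Replacing $X$ by its intersection with the locus of $a$ over $M$, we arrange that $X\cap\pi^{-1}(b)$ has dimension $1$. This fiber contains an infinite set $Y_c=\eta(\K,c)$, where $\eta$ is an existential $\Lr$-formula. Let $e\subseteq c$ be a transcendence basis of $c$ over $M(b)$. Then $b$ is algebraically independent over $M(e)$, and $c$ is algebraic over $M(b,e)$. So there is an $Me$-definable set $Z\ni(b,c)$ of dimension $d-1$ such that the map $(b',c')\mapsto b'$ is finite-to-one on $Z$, and such that $Y_{c'}$ is an infinite subset of $X\cap\pi^{-1}(b')$ for each $(b',c')\in Z$. By induction, $Z$ has an existential subset $Z'$ of dimension $d-1$. Then $\bigcup_{(b',c')\in Z'}Y_{c'}$ is an existential subset of $X$. It has infinite fibers over a set of dimension $d-1$, so it has dimension $d$.
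\end{proof}

We will repeatedly use that commuting derivations on a field extend to commuting derivations on any larger field, uniquely if we require them to vanish on a given transcendence basis. The next argument elaborates on the last step in the proof of~\cite[Proposition 2.3]{KK25}.

\begin{proposition}\label{prop:generic}
Every generic tuple is differentially large. The converse holds on any model $K$ in which every nonempty definable set has an existential subset of the same dimension.
\end{proposition}
\begin{proof}
If $K$ is existentially closed as a field in a differential field extension $L$, then $L$ embeds over $K$ in an $\cL$-elementary extension of $K$, to which $\Delta$ extends. This gives the first assertion.

For the converse, let $\Delta$ be differentially large, and let $a\in(K^*)^n$ satisfy $\psi(\nabla^ra)$ as in Definition~\ref{def:generic}. After increasing $r$, the differential field $K\langle a\rangle$ is purely transcendental over $K(\nabla^ra)$. To see this standard fact, list the formal derivatives according to an orderly ranking. If the value of one of them at $a$ is algebraic over $K$ and the earlier values, then the value of each of its proper derivatives lies in the field generated by $K$ and the values preceding that derivative. By Dickson's lemma, every value of sufficiently high order therefore either lies in the field generated by $K$ and its predecessors, or is transcendental over that field.

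Let $V$ be the locus of $\nabla^ra$ over $K$. As $K\preccurlyeq K^*$, the set $\psi(K)\cap V(K)$ is Zariski dense in $V$. It has an existential subset $Y$ which is still Zariski dense in $V$. Take a sufficiently saturated $K'\succcurlyeq K$ and a point $b\in Y(K')$ which is generic in $V$ over $K$. The isomorphism $K(\nabla^ra)\to K(b)$ extends to a field embedding $K\langle a\rangle\to K'$. Transport $\Delta$ along this embedding and extend it to $K'$. The existential sentence $\exists x\,(\nabla^rx\in Y)$ now holds in the differential field $(K',\Delta)$. By differential largeness it holds in $(K,\Delta)$, and any witness satisfies $\psi(\nabla^rx)$.
\end{proof}

By Fact~\ref{fact:top}\eqref{F1} and~\eqref{F5}, this applies to \'ez-fields.

\begin{corollary}\label{cor:ez}
If $\cL=\Lr$ and $K$ is \'ez, then a tuple on $K$ is generic if and only if it is differentially large.
\end{corollary}

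\begin{corollary}\label{cor:tame}
If $T$ is \'etale-minimal, then conditions~\eqref{A2}--\eqref{A4} of Theorem~\ref{thma} hold.
\end{corollary}
\begin{proof}
Propositions~\ref{prop:char} and~\ref{prop:generic} give~\eqref{A2}, and then Fact~\ref{fact:qe} gives~\eqref{A3}. Suppose that $\Z$ is definable in a generic $(K,\Delta)$ with constant field $C$. By Fact~\ref{fact:qe} with $K_0=K$, we have $\Z=D\cap C$ for some $\cL(K)$-definable $D$. Every infinite $\cL(K)$-definable subset of $K$ contains infinitely many constants: it has a transcendental point in an elementary extension, and we may extend $\Delta$ so as to vanish at this point. Choose a nonempty E-set $E\subseteq D$ and some $n\in E\cap C\subseteq\Z$. The set $E'\coloneqq E-n+1$ is an open neighborhood of $1$ whose constants are all integers. Then $\{x\in E':x\neq0,\ x^{-1}\in E'\}$ is a definable open neighborhood of $1$ containing at most two constants, a contradiction.
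\end{proof}

We finish this section with PAC fields. We use the elementary equivalence theorem~\cite[Theorem 20.3.3]{FJ08}: two PAC fields of characteristic zero with a common subfield $A$ are elementarily equivalent over $A$ if some isomorphism of their absolute Galois groups commutes with restriction to $\Gal(A)$.

\begin{proposition}\label{prop:pac}
Every PAC field $K$ of characteristic zero is \'ez. Consequently, its $\Lr$-theory is \'etale-minimal.
\end{proposition}
\begin{proof}
Let $X\subseteq K^n$ be definable and let $V\subseteq\A^n$ be an irreducible $K$-variety. By Noetherian induction, it suffices to find a dense open subvariety $U\subseteq V$ such that $X\cap U(K)$ is open in $U(K)$.

Let $\K\succcurlyeq K$ be sufficiently saturated. Consider connected Galois \'etale covers $W\to U$ over $K$, where $U\subseteq V$ is a dense open subvariety. If $G$ is the Galois group of such a cover, write $a\sim_Wb$ when $(a,b)\in U(\K)^2$ lifts to a $\K$-point of the diagonal quotient $(W\times W)/G$. This quotient is \'etale over $U\times U$ and has a section over the diagonal. So for $a\in U(K)$, the set $\{b\in U(K):a\sim_Wb\}$ is an E-set containing $a$.

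Suppose that $a,b\in V(\K)$ are generic over $K$. A $\K$-point of $(W\times W)/G$ above $(a,b)$ is the same as a $\Gal(\K)$-equivariant isomorphism between the copies of $K(W)$ over $K(a)$ and over $K(b)$ in $\K^{\alg}$ which fixes $K$ and sends $a$ to $b$. If $a\sim_Wb$ for all $W$, then an inverse limit of nonempty finite sets yields such an isomorphism $K(a)^{\alg}\to K(b)^{\alg}$. The elementary equivalence theorem, applied to the identity of $\Gal(\K)$, shows that $a\equiv_Kb$. By compactness, there is one cover $W\to U$ such that $a\sim_Wb$ implies $a\in X\Leftrightarrow b\in X$. This $U$ is as required.

All models of the theory of $K$ are PAC, so the last assertion follows from Proposition~\ref{prop:char}\eqref{M3}.
\end{proof}

\section{Defining the integers}
In this section, $\delta\coloneqq\delta_1$. For a differential field $(L,\delta)$, let $L_\flat$ be the subfield generated by $\ker(\delta^2)$, and put
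\[
\rho(y)\coloneqq\delta y+\frac{\delta y}{y},\qquad R(L)\coloneqq\{y\in L:\delta y\neq0\text{ and }\delta^2\rho(y)=0\}.
\]
Note that $\rho(y)\in L_\flat$ for $y\in R(L)$.

\begin{fact}[{\cite[Theorem 3]{Ax71}}]\label{fact:ax}
Let $C=\ker(\delta)$, let $s\geq1$, and let $y_1,\ldots,y_s\in L^\times$ and $z_1,\ldots,z_s\in L$ satisfy $\delta z_i=\delta y_i/y_i$. If the $z_i$ are $\Q$-linearly independent modulo $C$, then $\trdeg(y,z|C)\geq s+1$.
\end{fact}

\begin{lemma}\label{lem:indep}
If $M$ is a differential subfield of $(L,\delta)$, then $R(L)\setminus M^{\alg}$ is algebraically independent over $ML_\flat$.
\end{lemma}
\begin{proof}
We first show that $R(L)$ is algebraically independent over $L_\flat$, for every $L$. After enlarging $L$, we have $t\in L$ with $\delta t=1$. Then $\ker(\delta^2)=C+Ct$ and $L_\flat=C(t)$. Suppose that $\{y_1,\ldots,y_s\}\subseteq R(L)$ is a minimal dependent set over $C(t)$. Choose $p_i\in C[t]$ with $\delta p_i=\rho(y_i)$, and put $z_i\coloneqq p_i-y_i$. Then $\delta z_i=\delta y_i/y_i$, and $\trdeg(y,z|C)\leq\trdeg(y,t|C)=s$. Fact~\ref{fact:ax} gives integers $n_i$, not all zero, with $\sum n_iz_i\in C$. Therefore
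\[
q\coloneqq\sum_in_iy_i\in C[t],\qquad\prod_iy_i^{n_i}\in C.
\]
By minimality, no $n_i$ is zero. If $s=1$, then $\delta y_1=0$, which is excluded. So $s\geq2$, and $y_s$ is an element of degree one in the polynomial ring $C(t)[y_1,\ldots,y_{s-1}]$ in which every variable occurs. By unique factorization, the multiplicative relation forces $y_s$ to be a scalar multiple of $y_1$. Hence $s=2$, $q=0$, and $n_1+n_2=0$. But then $y_1=y_2$, a contradiction.

For the lemma itself, we may assume that $M$ and $L$ are algebraically closed. Suppose that distinct $y_1,\ldots,y_s\in R(L)\setminus M$ are dependent over $L_\flat(c)$, where $c\in M^e$. Let $N$ be the fraction field of the tensor product over $M$ of $e+1$ copies of $L$, with its natural derivation. The copies of the $y_i$ are $(e+1)s$ distinct elements of $R(N)$. Their transcendence degree over $N_\flat$ is at most $e+(e+1)(s-1)<(e+1)s$. This contradicts the first paragraph.
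\end{proof}

The property of being an obstruction passes to elementary extensions. Indeed, by the local structure of \'etale morphisms, a subset of $K$ has interior exactly when it contains a nonempty set of the form
\[
\{x:\exists y\ (f(x,y)=0\ \wedge\ g(x,y)\,\partial_yf(x,y)\neq0)\}
\]
with $f,g\in K[x,y]$. Both Zariski density and the absence of fibers with interior are thus expressed by first-order schemes indexed by degrees.

\begin{theorem}\label{thm:wild}
Let $X$ be an obstruction in $K_0\models T$, and let $S\subseteq\Q$. There are $K\succcurlyeq_{\cL}K_0$ and a differentially large tuple $\Delta$ on $K$, vanishing on $K_0$, such that
\[
S=\{\delta\rho(y):y\in R(K)\text{ and }(\rho(y),y)\in X(K)\}.
\]
\end{theorem}
\begin{proof}
Regard $K_0$ as a small elementary substructure of $\K$. By a \emph{stage}, we mean a small, relatively algebraically closed subfield $L$ of $\K$ containing $K_0$, together with commuting derivations $\Delta$ on $L$ that vanish on $K_0$. A stage is \emph{elementary} if $L\preccurlyeq_{\cL}\K$. Extensions of stages are required to respect $\Delta$. Put
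\[
W(L)\coloneqq\{y\in R(L):(\rho(y),y)\in X(\K)\}.
\]
We first arrange that $\delta\rho$ maps $W(L)$ onto $S$. We then pass to a differentially large stage without changing $W(L)$.

Since $X$ is Zariski dense, we can choose points $(x_c,y_c)\in X(\K)$ for $c\in S$, with all their coordinates algebraically independent over $K_0$. Let $L_0$ be the relative algebraic closure of the field that they generate over $K_0$. Make $L_0$ a stage by setting
\[
\delta x_c\coloneqq c,\qquad\delta y_c\coloneqq\frac{x_cy_c}{1+y_c},\qquad\delta_2=\cdots=\delta_m\coloneqq0.
\]
Then $\rho(y_c)=x_c$, so $y_c\in W(L_0)$ and $\delta\rho(y_c)=c$. The field $L_0$ is algebraic over $(L_0)_\flat(y_c:c\in S)$, and no element of $R(L_0)$ is algebraic over $K_0$. By Lemma~\ref{lem:indep}, we get $R(L_0)=W(L_0)=\{y_c:c\in S\}$.

\begin{claim}\label{claim1}
Every stage $L$ extends to an elementary stage $M$ with $W(M)=W(L)$.
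\end{claim}
\begin{proof}[Proof of Claim~\ref{claim1}]
Take a small $M\preccurlyeq\K$ containing $L$, and extend $\Delta$ so that it vanishes on a transcendence basis of $M$ over $L$. Then $M$ is algebraic over $LM_\flat$. By Lemma~\ref{lem:indep}, we have $R(M)\subseteq L^{\alg}\cap M=L$.
\end{proof}

\begin{claim}\label{claim2}
Let $M$ be an elementary stage, and let $(F,\Delta)$ be a small extension of $(M,\Delta)$ in which $M$ is existentially closed as a field. Then $(F,\Delta)$ embeds over $M$ into a stage $L$ with $W(L)=W(M)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim2}]
By Zorn's lemma, we may replace $F$ by an algebraic extension which is maximal subject to $M$ being existentially closed in it. The derivations extend uniquely. Since $M\preccurlyeq\K$, maximality ensures that every field embedding $\iota\colon F\to\K$ over $M$ has relatively algebraically closed image. It is therefore enough to find such an embedding with
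\[
(\iota(\rho(y)),\iota(y))\notin X(\K)\qquad\text{for all }y\in R(F)\setminus M,
\]
as we can then transport $\Delta$ to $L\coloneqq\iota(F)$.

Let $y_1,\ldots,y_s\in R(F)\setminus M$ be distinct, put $x_i\coloneqq\rho(y_i)$, and let $A\subseteq F$ be a finitely generated $M$-algebra containing all $x_i$ and $y_i$. By saturation, we only need to find, for each such choice, an $M$-algebra homomorphism $v\colon A\to M$ with $(v(x_i),v(y_i))\notin X(M)$ for all $i$.

Let $V\coloneqq\Spec A$ and $U\coloneqq\Spec M[x_1,\ldots,x_s]\subseteq\A^s$. Existential closedness implies that $V(M)$ is Zariski dense in $V$ and that the $y_i$ are transcendental over $M$. By Lemma~\ref{lem:indep}, the $y_i$ are algebraically independent over $M(x_1,\ldots,x_s)$. So the morphism
\[
(x,y)\colon V\to U\times\A^s
\]
is dominant. By Fact~\ref{fact:top}\eqref{F4}, the image of $V(M)$ contains a nonempty open set $O$. Pick $(u,b)\in O$. The values that can replace $b_1$ without leaving $O$ form a nonempty open subset of $M$. This set is not contained in the fiber $X(M)_{u_1}$, so we can move $b_1$ out of that fiber. We treat $b_2,\ldots,b_s$ in the same way, one at a time. Any $v\in V(M)$ above the resulting point is as required.
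\end{proof}

Use Claim~\ref{claim1} to extend $L_0$ to an elementary stage $M_0$. Given $M_n$, enumerate the existential sentences over $M_n$ in the language of differential rings, and treat them in turn, taking unions at limits. If the current sentence holds in some differential field extension in which the current stage is existentially closed as a field, then it holds in a small such extension. In that case, Claims~\ref{claim2} and~\ref{claim1} give a larger elementary stage in which it holds and in which $W$ is unchanged. Let $M_{n+1}$ be the union of these stages, and let $K\coloneqq\bigcup_nM_n$. Then $K\succcurlyeq K_0$ and $W(K)=W(L_0)$.

It remains to check differential largeness. Suppose that $K$ is existentially closed as a field in a differential field extension $F$, and that an existential sentence over some $M_n$ holds in $(F,\Delta)$. Each elementary stage in our chain is existentially closed in $F$ as a field. So the sentence was made true when its turn came, and it holds in $(K,\Delta)$.
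\end{proof}

\begin{corollary}\label{cor:wild}
If $T$ is not \'etale-minimal, then conditions~\eqref{A2}--\eqref{A4} of Theorem~\ref{thma} fail, and the last assertion of that theorem holds.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:char}, some model $K_0$ has an obstruction $X$. Theorem~\ref{thm:wild} gives the last assertion, and the choice $S=\Z$ refutes~\eqref{A4}. The structures obtained from $S=\Z$ and $S=\emptyset$ refute~\eqref{A3}. Let $(K,\Delta)$ be the second of these. In an elementary extension of $K$, take $(x,y)\in X$ algebraically independent over $K$. Extend $\Delta$ by setting $\delta x=0$, $\delta y=xy/(1+y)$, and $\delta_jx=\delta_jy=0$ for $j>1$. These derivations commute. The condition ``$y\in R$ and $(\rho(y),y)\in X$'' now has a solution in the extension but none in $K$. This refutes~\eqref{A2}.
\end{proof}

\begin{remark}
For $m=1$, Theorem~\ref{thma} remains true when genericity is defined by~\eqref{G}, even if $T$ is not algebraically bounded. Indeed, in the structure obtained from $S=\emptyset$, consider the set $Z$ of all $(y_0,y_1,y_2)$ with
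\[
y_0(1+y_0)y_1\neq0,\qquad(y_1+y_1/y_0,\,y_0)\in X,\qquad y_2=\frac{y_1^2}{y_0(1+y_0)}.
\]
Its projection to $K^2$ is Zariski dense. If $\nabla^2y\in Z$, then $\delta y\neq0$, $\delta\rho(y)=0$, and $(\rho(y),y)\in X$. There is no such $y$.
\end{remark}

\begin{corollary}\label{cor:transfer}
Let $m=1$, and let $\mathcal P$ be stability, simplicity, NIP, NSOP$_1$, NTP$_2$, or NATP. Then all differentially large expansions of models of $T$ have $\mathcal P$ if and only if $T$ has $\mathcal P$ and is \'etale-minimal.
\end{corollary}
\begin{proof}
A structure that defines the ring $\Z$ has none of these properties, so by Corollary~\ref{cor:wild} we may assume that $T$ is \'etale-minimal. The differentially large expansions are then the generic ones. These exist, and $\mathcal P$ passes to reducts. Conversely, $\mathcal P$ passes from an algebraically bounded theory to its generic expansions, by~\cite{FT25} for stability and NIP, by~\cite{FT25b} for simplicity, by~\cite{LSM25} for NSOP$_1$, and by~\cite[Theorem B]{KK25} for NTP$_2$ and NATP.
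\end{proof}

\section{A decidable field that is not \'etale-minimal}
In this section, all fields contain $\Q^{\alg}$. Let $H$ be the smooth projective curve of genus $2$ given by $y^2=x^6+1$. For $t$ transcendental over $\Q$, let $H_t$ be the smooth projective double cover of $H$ given by
\[
z^2=t(x^2-t^2).
\]
It is branched at the four points with $x=\pm t$, so it has genus $5$. Its points at infinity are rational exactly when $t$ is a square. Let $\gamma(t)$ be the formula
\[
\exists z\,(z^2=t)\ \vee\ \exists x,y,z\,\big(y^2=x^6+1\wedge z^2=t(x^2-t^2)\big).
\]
Then $\gamma(t)$ holds for all $t\in\Q^{\alg}$, and for other $t$ it says that $H_t$ has a rational point.

Let $\cK$ be the class of pairs $(A,P)$, where $A$ is a field, $P\subseteq A$, and $A\models\neg\gamma(t)$ for all $t\in P$. We use two standard consequences of the de Franchis--Severi theorem. A nonconstant morphism between curves of genus at least $2$ over $A$ is defined over $A^{\alg}$. A rational map from a product of two geometrically integral varieties to such a curve factors through one of the projections.

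\begin{lemma}\label{lem:amalg}
Let $(A,P)\in\cK$.
\begin{enumerate}
\item\label{K1} If $W$ is a smooth irreducible curve with an $A$-point, then $(A(W),P)\in\cK$.
\item\label{K2} If $t$ is transcendental over $A$, then $(A(t),P\cup\{t\})\in\cK$.
\item\label{K3} If $W$ is as in~\eqref{K1}, $F=A(W)$, and $t\in F\setminus A$, then $(F(H_t),P)\in\cK$.
\item\label{K4} If $(B_1,P_1),(B_2,P_2)\in\cK$ are regular extensions of $(A,P)$, linearly disjoint over $A$, then $(B_1B_2,P_1\cup P_2)\in\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{K1}, a point of $H_s(A(W))$ with $s\in P$ is a morphism $W\to H_s$, and would give a point of $H_s(A)$.

For~\eqref{K2}, it remains to check that $\gamma(t)$ fails in $A(t)$. Every point of $H$ over $A(t)$ is constant, and neither $t$ nor any $t(x^2-t^2)$ with $x\in A$ is a square, as these polynomials have odd degree.

For~\eqref{K3}, suppose that $s\in P$ and that $H_s$ has a point over $F(H_t)$. By~\eqref{K1}, this point is a nonconstant morphism $H_t\to H_s$. Both curves have genus $5$, so it is an isomorphism. The composite $H_s\cong H_t\to H$ is defined over $A^{\alg}$, and hence so are its branch points. But $x=t$ at one of these, and $t$ is transcendental over $A$.

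For~\eqref{K4}, suppose by symmetry that $t\in P_1$ and $q\in H_t(B_1B_2)$. The image $p$ of $q$ in $H$ is rational over $B_1$ or over $B_2$. If $t$ and $p$ both belong to the same $B_i$, then so does $q$, since $B_1B_2$ is regular over $B_i$. This contradicts $t\in P_i$. So $t\in B_1\setminus A$ and $x\coloneqq x(p)\in B_2\setminus A$. Choose smooth geometrically integral $A$-varieties $V_i$ with $A(V_i)\subseteq B_i$ such that $q$ is rational over $A(V_1\times V_2)$. Shrink them so that $t\colon V_1\to\A^1\setminus\{0\}$ and $x\colon V_2\to\A^1$ are smooth. Then $x=t$ defines a nonempty reduced divisor on $V_1\times V_2$, along which $t(x^2-t^2)$ has a simple zero. So this function is not a square, a contradiction.
\end{proof}

Call a formula \textbf{basic} if it is a Boolean combination of atomic formulas of $\Lr\cup\{P\}$ and of statements that a monic polynomial, whose coefficients are ring terms, has a root. Basic formulas keep their truth value in regular extensions. Call $(K,P)\in\cK$ \textbf{rich} if every basic formula over $K$ which is realized in a regular extension in $\cK$ is realized in $K$. The class $\cK$ is closed under unions of chains, so the usual chain construction shows that rich pairs exist.

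To axiomatize richness we need degree bounds, as in~\cite{JY25}. Consider a field $F=K(u,\theta)$, where $u=(u_1,\ldots,u_n)$ is algebraically independent over $K$, $n\geq1$, and $\theta$ is a root of an absolutely irreducible $f\in K[u,\Theta]$ which is monic in $\Theta$ and has total degree at most $d$. Every proper finitely generated regular extension of $K$ has this form. An element $\sum_{j<\deg_\Theta f}r_j(u)\theta^j$ of $F$ has \textbf{complexity} at most $e$ if each $r_j$ is a quotient of polynomials of degree at most $e$.

\begin{lemma}\label{lem:bound}
There is a computable bound, depending only on $n$ and $d$, for the complexity of
\begin{enumerate}
\item the roots in $F$ of a monic polynomial of degree at most $d$ with coefficients of complexity at most $d$, and
\item the coordinates of the solutions in $F$ of $y^2=x^6+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over an algebraically closed extension of $K$, and let $\ell\subseteq\A^n$ be a line which is generic over $K$. The plane curve given by restricting $f$ to $\ell$ is irreducible by Bertini's theorem. Its smooth projective model $Y$ has genus at most $d^2$. For $a\in F$, let $h(a)$ be the degree of the polar divisor of $a$ on $Y$. A bound on the complexity of $a$ gives a computable bound on $h(a)$.

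The converse holds as well. The coefficients $r_j$ of $a$ solve the nonsingular linear system
\[
\sum_jr_j\Tr(\theta^{i+j})=\Tr(a\theta^i)\qquad(i<\deg_\Theta f),
\]
where $\Tr$ is the trace from $F$ to $K(u)$. For $b\in F$, the function $\Tr(b)$ has at most $h(b)$ poles on the projective closure of $\ell$. For an element of $K(u)$ in lowest terms, this number of poles is the larger of the degrees of its numerator and denominator. Cramer's rule now bounds the complexity of $a$.

It thus suffices to bound $h$. The polar divisor of a root of a monic polynomial is at most the sum of those of the coefficients. A nonconstant morphism $Y\to H$ has degree at most $d^2$ by the Riemann--Hurwitz formula, which gives $h(x)\leq2d^2$ and $h(y)\leq6d^2$.
\end{proof}

\begin{proposition}\label{prop:rich}
The rich pairs are the models of a complete decidable theory. In this theory, $\acl(A)$ is the relative algebraic closure of $\Q(A)$.
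\end{proposition}
\begin{proof}
Consider the following conditions on $(K,P)\in\cK$. Let $F$ be as above, let $a\in F^k$, let $I\subseteq\{i:a_i\notin K\}$, and put $P'\coloneqq P\cup\{a_i:i\in I\}$. We require that if $(F,P')\in\cK$, then every basic formula over $K$ satisfied by $a$ in $(F,P')$ is realized in $K$.

Rich pairs satisfy these conditions. Conversely, suppose that the conditions hold and that a basic formula is realized by $a$ in a regular extension in $\cK$. After adding coordinates, we may assume that $P$ is applied only to variables. Let $F$ be generated over $K$ by $a$ and by witnesses for the true root statements in the formula. Let $I$ list the coordinates of $a$ outside $K$ that lie in the predicate. Then $(F,P')\in\cK$, and $a$ still satisfies the formula there. So the formula is realized in $K$; this is immediate if $F=K$.

Fix $n,d,k,I$, a bound on the complexity of $a$, and the basic formula up to its parameters. Our condition is then a first-order statement quantifying over those parameters and the coefficients of $f$ and $a$. Indeed, absolute irreducibility is first-order, and Lemma~\ref{lem:bound} bounds the complexity of all possible witnesses in $F$ for the root statements and for $\gamma(t)$ with $t\in P'$. These sentences can be written down effectively. So richness has a computably enumerable axiomatization.

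Now let $(K,P)$ be rich and $\aleph_1$-saturated, let $A\subseteq K$ be a countable relatively algebraically closed subfield, and let $B\in\cK$ be a countable regular extension of $A$, where we suppress the predicates. Place $B$ linearly disjoint from $K$ over $A$. By Lemma~\ref{lem:amalg}\eqref{K4}, the compositum $KB$ lies in $\cK$. It is regular over both $K$ and $B$. By richness and saturation, the basic type of $B$ over $A$ is realized in $K$. That is, $B$ embeds in $K$ over $A$ with relatively algebraically closed image.

It follows that the isomorphisms between countable relatively algebraically closed subfields of two $\aleph_1$-saturated rich pairs, with their induced predicates, form a back-and-forth system. This system is nonempty, since every pair contains $(\Q^{\alg},\emptyset)$. So the theory is complete, and hence decidable, and all these isomorphisms are elementary.

Finally, let $A\subseteq K$ be as above, let $a\notin A$, and let $B$ be the relative algebraic closure of $A(a)$. The free compositum over $A$ of countably many copies of $B$ belongs to $\cK$. Embed it in $K$ over $A$ with relatively algebraically closed image. Each copy of $B$ is then relatively algebraically closed in $K$, so the infinitely many copies of $a$ all have the same type over $A$ as $a$ does. Thus $a\notin\acl(A)$.
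\end{proof}

\begin{theorem}\label{thm:example}
Let $(K,P)$ be rich. Then $K$ is large, its $\Lr$-theory is decidable and algebraically bounded, and the set $D\coloneqq\{t\in K:\neg\gamma(t)\}$ is infinite with empty interior. Some field elementarily equivalent to $K$ carries a differentially large derivation which defines $\Z$ and is not generic.
\end{theorem}
\begin{proof}
Decidability and algebraic boundedness follow from Proposition~\ref{prop:rich} by passing to the reduct. By Lemma~\ref{lem:amalg}\eqref{K1} and richness, a smooth curve with a $K$-point has infinitely many, so $K$ is large. By Lemma~\ref{lem:amalg}\eqref{K2} and richness, $P$ is infinite, and $P\subseteq D$.

Every nonempty open subset of $K$ contains $e(W(K))$ for some \'etale morphism $e\colon W\to\A^1$, where $W$ is an irreducible affine curve with a $K$-point. Let $t\in F\coloneqq K(W)$ be the function $e$. By Lemma~\ref{lem:amalg}\eqref{K3}, the pair $(F(H_t),P)$ is a regular extension in $\cK$. In this extension, the generic point $w$ of $W$ satisfies $\gamma(e(w))$. By richness, so does some $w\in W(K)$. Hence $e(W(K))\not\subseteq D$, and $D$ has empty interior.

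Apply Theorem~\ref{thm:wild} with $m=1$, $X=K\times D$, and $S=\Z$. The resulting differentially large derivation defines $\Z$, and there is no $y\in D$ with $\delta y\neq0$ and $\delta\rho(y)=1/2$. Away from $y\in\{0,-1\}$, this equation expresses $\delta^2y$ as a rational function of $y$ and $\delta y$. Since $D$ is infinite, the scheme~\eqref{G} would provide a solution. So the derivation is not generic.
\end{proof}

\end{document}
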